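\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\srb}{\mu_{\mathrm{SRB}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Ergodic rates and resonances\\ for rapidly switched dynamical systems}
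\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Markov processes that switch between finitely many vector fields at position-dependent rates of order $1/\eps$, and we show that their long time behavior is governed by the averaged flow. If this flow is contracting, the process contracts in Wasserstein distance at an asymptotically optimal rate, even when the individual fields do not contract. If the flow is structurally stable, possibly chaotic, and the fields satisfy the bracket condition, the eigenvalues of the generator converge to the Pollicott--Ruelle resonances of the flow. For a single attractor, the invariant measure then has an expansion to all orders which starts from the SRB measure, and the averaging principle holds uniformly in time if the attractor is mixing. For periodically forced systems we obtain the limit of the exact exponential rate of convergence.
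\end{abstract}

\section{Introduction and main results}

A switched dynamical system is a piecewise deterministic Markov process \cite{davis} whose continuous component follows one of finitely many vector fields, the active one being selected by a jump process. Such processes model gene expression, ion channels and populations in random environments. In many of these applications the jump rates are large and depend on the continuous component.

Two mechanisms are known to drive them to equilibrium. The first is contraction. Bena\"im, Le Borgne, Malrieu and Zitt \cite{BLMZ1} obtained explicit Wasserstein rates under contraction on average when the jump rates are constant, and under contraction of every field when they are not; see \cite{CH,GH} for extensions. The second is hypoellipticity: bracket conditions lead to a Doeblin condition \cite{BH,BLMZ2,BHS}. Neither mechanism identifies the rate when the switching is fast. If position-dependent jump rates are multiplied by $1/\eps$, the rate given by \cite{BLMZ1} is at most of order $e^{-c/\eps}$, and the rates given by the second method are not explicit. The aim of this paper is to find out what actually happens in this regime.

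Let $E$ be a finite set. We are given smooth vector fields $(F^i)_{i\in E}$, with flows $\varphi^i_t$, and smooth jump rates $a(x,i,j)\geq0$. We write $Q(x)$ for the corresponding rate matrix, and we always assume that it is irreducible for every $x$. The process $Z_t=(X_t,I_t)$ has semigroup $P_t$ and generator
\begin{equation}\label{eq:gen}
L_\eps f(x,i)=F^i(x)\cdot\nabla_xf(x,i)+\frac1\eps\sum_{j\in E}a(x,i,j)\big(f(x,j)-f(x,i)\big).
\end{equation}
The laws of $Z_t$ and $X_t$ are denoted by $\eta_t$ and $\mu_t$. We often write $f_i$ for $f(\cdot,i)$.

\begin{definition}
Let $\nu(x)$ be the invariant probability vector of $Q(x)$. Set $\bar f=\sum_i\nu_if_i$ and
\[
b(x)=\sum_{i\in E}\nu_i(x)F^i(x).
\]
The flow $\varphi_t$ of $b$ is called the \emph{averaged flow}.
\end{definition}

On bounded time intervals, $X_t$ converges in probability to $\varphi_t(X_0)$ as $\eps\to0$ (see \cite{FGR}). Long times are more delicate, because the process is not a $C^1$-small perturbation of the averaged flow. Indeed
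\begin{equation}\label{eq:Db}
Db=\sum_i\nu_i\,DF^i+\sum_iF^i\,\nabla\nu_i^{T},
\end{equation}
and two trajectories which switch at the same times only feel the first sum. Coupling the jumps, as in \cite{BLMZ1}, treats the second sum as an error. That sum may however be the source of the stability of the averaged flow, or of its chaos (see Section~\ref{sec:ex}).

\subsection{Contracting averaged flow}

In this subsection $X$ lives in a compact convex set $K\subset\R^d$ with nonempty interior. As in \cite{BLMZ1}, we use the distance
\[
\cW_1(\eta,\tilde\eta)=\inf\big\{\mathbb E|X-\tilde X|+\mathbb P(I\neq\tilde I)\ :\ (X,I)\sim\eta,\ (\tilde X,\tilde I)\sim\tilde\eta\big\}.
\]

\begin{assumption}\label{as:K}
The set $K$ is positively invariant under every $\varphi^i$, and $a(x,i,j)\geq\underline a>0$ for $x\in K$ and $i\neq j$.
\end{assumption}

\begin{theorem}\label{th:contr}
Let Assumption~\ref{as:K} hold. Suppose that there are $\alpha>0$ and a smooth field $S$ of positive definite matrices such that
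\begin{equation}\label{eq:S}
Db\,S+S\,Db^T-b\cdot\nabla S\leq-2\alpha S\quad\text{on }K.
\end{equation}
Then there is $C$ such that, for $\eps\leq1/C$, all $t\geq 0$ and all initial laws on $K\times E$,
\[
\cW_1(\eta_t,\tilde\eta_t)\leq C\,e^{-(\alpha-C\eps)t}\,\cW_1(\eta_0,\tilde\eta_0).
\]
The constant $C$ depends only on $|E|$, $\underline a$, $\sup_K|S^{-1}|$ and the $C^2(K)$ norms of $F^i$, $a$ and $S$, measured in operator norm. It does not depend on $d$.
\end{theorem}

For $S=\mathrm{Id}$, condition \eqref{eq:S} is the dissipativity assumption of \cite{BLMZ1}, imposed on the single field $b$ instead of all the $F^i$. The condition and the rate are both optimal.

\begin{corollary}\label{cor:iff}
Under Assumption~\ref{as:K}, the following statements are equivalent.
\begin{enumerate}
\item[(a)] There are $C,\alpha>0$ such that $\cW_1(\eta_t,\tilde\eta_t)\leq Ce^{-\alpha t}\cW_1(\eta_0,\tilde\eta_0)$ for all small $\eps$, all $t\geq0$ and all initial laws.
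\item[(b)] The averaged flow has an equilibrium $x_*\in K$ which attracts every point of $K$, and $\alpha_*:=-\max\re\operatorname{Spec}Db(x_*)$ is positive.
\end{enumerate}
In that case the supremum of the rates $\alpha$ allowed in (a) is $\alpha_*$.
\end{corollary}

Fast switching cannot be dispensed with: stable linear fields with a stable average may produce an unstable process at intermediate rates \cite{LMR}.

\subsection{Hyperbolic averaged flow}

We now allow several attractors, periodic orbits and chaos. The variable $X$ lives on a compact connected Riemannian manifold $M$ without boundary. The semigroup $P_t$ is strongly continuous on $L^2(M\times E)$, and $C^\infty$ is a core for its generator, still denoted by $L_\eps$. We write $(u,g)$ for the integral of $ug$.

\begin{assumption}\label{as:bracket}
At every point of $M$, the fields $F^i$ and their iterated brackets span the tangent space.
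\end{assumption}

\begin{assumption}\label{as:hyp}
The averaged flow satisfies Axiom A and the strong transversality condition.
\end{assumption}

Assumption~\ref{as:bracket} is the weak bracket condition of \cite{BH,BLMZ2}. Assumption~\ref{as:hyp} is equivalent to $C^1$ structural stability \cite{Rob,Hay}. It holds for Morse--Smale flows and for Anosov flows. For $f\in C^\infty(M)$ and $\re z>0$, let
\[
\cR(z)f=\int_0^\infty e^{-zt}f\circ\varphi_t\,dt .
\]
As an operator from $C^\infty(M)$ to distributions, $\cR$ extends meromorphically to $\mathbb C$. This is due to Meddane \cite{Med} in this generality, and it also follows from Lemma~\ref{lem:limit} below. The poles are the \emph{Pollicott--Ruelle resonances} of the flow. The multiplicity of a resonance is the rank of the residue. Our main result is the following.

\begin{theorem}\label{th:main}
Let Assumptions \ref{as:bracket} and \ref{as:hyp} hold.
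\begin{enumerate}
\item[(i)] Let $U\subset\mathbb C$ be an open disc with no resonance on its boundary. For small $\eps$, the spectrum of $L_\eps$ in $\bar U$ consists of finitely many eigenvalues, all in $U$. Their total algebraic multiplicity equals the total multiplicity of the resonances in $U$.
\item[(ii)] Let $\mathcal Z\subset\mathbb C$ be a compact set containing no resonance. There is $N$ such that $\|(z-L_\eps)^{-1}\|_{L^2\to L^2}\leq\eps^{-N}$ for $z\in\mathcal Z$ and small $\eps$. For smooth $f,g$ on $M\times E$, the quantity $((z-L_\eps)^{-1}f,g)$ has an asymptotic expansion to all orders in $\eps$, uniformly on $\mathcal Z$. Its leading term is $(\cR(z)\bar f,\sum_ig_i)$.
\end{enumerate}
\end{theorem}

To draw consequences we use the following facts from \cite{BR}. The flow has finitely many attractors. Each carries an SRB measure, and Lebesgue-almost every point is generic for one of these measures. If there is a single attractor, with SRB measure $\srb$, and if it is topologically mixing, then $(\varphi_t)_*\mu_0\to\srb$ for every absolutely continuous $\mu_0$. The same holds for diffeomorphisms \cite{Ru}. We write $W_1$ for the Wasserstein distance on $M$.

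\begin{theorem}\label{th:srb}
Let Assumptions \ref{as:bracket} and \ref{as:hyp} hold. The number of eigenvalues of $L_\eps$ which tend to $0$ is the number of attractors. If there is only one attractor, then the following hold.
\begin{enumerate}
\item[(i)] For small $\eps$ the process has a unique absolutely continuous invariant law $\eta_\infty$. For smooth $f$, $\eta_\infty(f)$ has an asymptotic expansion to all orders in $\eps$, with leading term $\srb(\bar f)$.
\item[(ii)] If the attractor is topologically mixing and $\eta_0$ is absolutely continuous, then
\begin{equation}\label{eq:unif}
\sup_{t\geq0}\,W_1\big(\mu_t,(\varphi_t)_*\mu_0\big)\xrightarrow[\eps\to0]{}0 .
\end{equation}In particular $\mu_t\to\srb$ when $t\to\infty$ and $\eps\to0$ in any manner.
\item[(iii)] Suppose that, for some $k$ and all smooth $f,g$,
\begin{equation}\label{eq:summ}
\int_0^\infty\big|(f\circ\varphi_t,g)-\srb(f)(1,g)\big|\,dt\leq C\|f\|_{C^k}\|g\|_{C^k}.
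\end{equation}
Then there is $\vartheta>0$ such that the supremum in \eqref{eq:unif} is $O(\eps^\vartheta)$ whenever $\eta_0$ has a smooth density.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:summ} holds for contact Anosov flows \cite{Liv}.

In a periodic environment the spectrum is periodic, and Theorem~\ref{th:main} gives the exact rate of convergence. Let $M=M'\times\R/\mathbb Z$, and assume that the last coordinate $\tau$ is a clock, that is, $F^i\cdot\nabla\tau=1$ for all $i$. Set
\[
\gamma_*=-\sup\{\re z\ :\ z\text{ is a resonance},\ z\notin2\pi\mathrm i\mathbb Z\}.
\]
Let $\Delta_\eps(t)$ be the best constant in the inequality $\|\eta_t-\tilde\eta_t\|_{L^2}\leq\Delta_\eps(t)\|\eta_0-\tilde\eta_0\|_{L^2}$, for initial laws with $L^2$ densities which give the same distribution to the clock.

\begin{theorem}\label{th:per}
In this setting, let Assumptions \ref{as:bracket} and \ref{as:hyp} hold. Suppose that $\varphi_1$, restricted to $\{\tau=0\}$, has a single attractor, which is topologically mixing. Then $\gamma_*\in(0,\infty]$. For each $\gamma\in(0,\gamma_*)$ there is $N$ such that, for small $\eps$,
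\[
\Delta_\eps(t)\leq\eps^{-N}e^{-\gamma t},\qquad t\geq0 .
\]
Moreover the exact rate $-\lim_{t\to\infty}t^{-1}\log\Delta_\eps(t)$ converges to $\gamma_*$ as $\eps\to0$.
\end{theorem}

\begin{remark}
The closest results concern other kinds of noise. Stochastic stability of SRB measures goes back to Kifer \cite{Kif}, and spectral stability for Anosov maps to \cite{BKL}. Resonances were identified as limits of eigenvalues by Dyatlov and Zworski \cite{DZ} for Anosov flows perturbed by $\eps\Delta$, by Drouot \cite{Dr} for kinetic Brownian motion, and by Dang and Rivi\`ere \cite{DR} for Witten Laplacians. The unperturbed flow is in each case Anosov or a gradient flow, and the noise is diffusive. Here any structurally stable flow is allowed and the process has no smoothing effect. For switched systems, Monmarch\'e and Strickler \cite{MS} expanded the invariant measure when the jump rates are constant and the averaged flow has a globally attracting equilibrium.
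\end{remark}

\begin{remark}
Theorem~\ref{th:main} is local in $z$. For autonomous systems with periodic or chaotic attractors, it gives no lower bound on the spectral gap, since eigenvalues with large imaginary parts are not controlled. For chaotic attractors, a gap that is uniform in $\eps$ would force exponential mixing of the averaged flow. We leave this question open.
\end{remark}

Section~\ref{sec:contr} contains the proofs of Theorem~\ref{th:contr} and Corollary~\ref{cor:iff}. Theorems \ref{th:main}, \ref{th:srb} and \ref{th:per} are proved in Section~\ref{sec:hyp}, which is independent of Section~\ref{sec:contr}. Examples are given in Section~\ref{sec:ex}.

\section{Contracting averaged flow}\label{sec:contr}

We do not construct a coupling. We bound the gradient of $P_tf$ by a pointwise computation in the manner of Bakry and \'Emery \cite{BE}; see \cite{Mon} for earlier gradient estimates of this kind for piecewise deterministic processes. The main point is to include the time derivative among the unknowns. This removes the factor $1/\eps$ produced by differentiating the jump rates.

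\subsection{The gradient estimate}

We modify the coefficients outside $K$ so that they and all their derivatives are bounded. For smooth $f$, the function $u=P_tf$ is then smooth. Set
\[
\cD=\partial_t-L_\eps,\qquad g=\nabla_xu,\qquad e=\partial_tu-b\cdot g,\qquad
\delta=\max_{j,k}\big(|g_j-g_k|+|e_j-e_k|\big).
\]
All these quantities are evaluated at the same point $(t,x)$, with $x\in K$. The equation $\cD u=0$ reads
\begin{equation}\label{eq:Qu}
\eps^{-1}(Qu)_j=e_j+(b-F^j)\cdot g_j .
\end{equation}
Average this identity against $\nu$. Since $\nu Q=0$ and $\sum_j\nu_j(b-F^j)=0$, we get
\begin{equation}\label{eq:e}
|e_i|\leq C\delta .
\end{equation}

Let $Q^\#$ be the inverse of $Q$ on $\{v:\nu v=0\}$, extended by $Q^\#\mathbf 1=0$. Thus $QQ^\#=Q^\#Q=\mathrm{Id}-\mathbf 1\nu$. Let $N=(\nabla Q)Q^\#$, a matrix whose entries are vectors of $\R^d$. Since $(\nabla Q)\mathbf 1=0$, we have $(\nabla Q)u=NQu$. Differentiating $\cD u=0$ and using \eqref{eq:Qu} and \eqref{eq:e}, we obtain
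\[
\cD g_i=(DF^i)^Tg_i+\eps^{-1}((\nabla Q)u)_i=A_i^Tg_i+O(\delta),
\qquad A_i=DF^i+\sum_j(b-F^j)N_{ij}^T .
\]
Differentiating $\nu Q=0$ gives $\nu N=-\nabla\nu$. By \eqref{eq:Db}, it follows that $\sum_i\nu_iA_i=Db$. Since $\cD(\partial_tu)=0$, we also have $\cD e_i=O(|g_i|+\delta)$.

Set $H_i=A_iS+SA_i^T-F^i\cdot\nabla S$. Then $\sum_i\nu_iH_i\leq-2\alpha S$ by \eqref{eq:S}. Define
\[
S_i=S+\eps\sum_jQ^\#_{ij}H_j,\qquad \cE_i=g_i^TS_ig_i+e_i^2 .
\]
For small $\eps$ we have $S/2\leq S_i\leq2S$. The product rule gives
\begin{align*}
\cD\cE_i={}&2g_i^TS_i\cD g_i+2e_i\cD e_i-g_i^T(F^i\cdot\nabla S_i)g_i-\frac1\eps\sum_ja(x,i,j)\,g_j^T(S_j-S_i)g_j\\
&-\frac1\eps\sum_ja(x,i,j)\big[(g_j-g_i)^TS_i(g_j-g_i)+(e_j-e_i)^2\big].
\end{align*}
By the choice of $S_i$, we have $\eps^{-1}\sum_ja(x,i,j)(S_j-S_i)=H_i-\sum_j\nu_jH_j$. The first line is therefore at most $-2\alpha g_i^TSg_i+C(\eps|g_i|^2+\delta|g_i|+\delta^2)$. By Assumption~\ref{as:K}, the second line is at most $-c\delta^2/\eps$. Young's inequality and \eqref{eq:e} now give $\cD\cE\leq-2(\alpha-C\eps)\cE$ for small $\eps$. Since $K$ is invariant, Dynkin's formula yields
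\begin{equation}\label{eq:BE}
\sup_{K\times E}\cE(t)\leq e^{-2(\alpha-C\eps)(t-t_0)}\sup_{K\times E}\cE(t_0),\qquad t\geq t_0 .
\end{equation}

\subsection{Convergence rate}

\begin{proof}[Proof of Theorem~\ref{th:contr}]
Let $m(t)=\sup|g|$ and $o(t)=\sup\max_{i,j}|u_i-u_j|$, the suprema being taken over $K$. By \eqref{eq:Qu}, $\sup\sqrt{\cE(t)}$ is comparable to $m(t)+o(t)/\eps$, uniformly in $\eps$.

Assume that $m(0),o(0)\leq1$. We have $\cD g=O(m+o/\eps)$. At fixed $x$, we also have $\partial_tu=\eps^{-1}Qu+O(m)$. Hence
\[
m(t)\leq1+C\int_0^t\Big(m(t')+\frac{o(t')}\eps\Big)dt',\qquad
o(t)\leq e^{-ct/\eps}+C\int_0^te^{-c(t-t')/\eps}m(t')\,dt'.
\]
The second inequality gives $\int_0^to/\eps\leq C+C\int_0^tm$. By Gronwall's lemma, $m+o\leq C$ on $[0,1]$, and then $o(1)\leq C\eps$. Applying \eqref{eq:BE} with $t_0=1$, we get $m(t)+o(t)\leq Ce^{-(\alpha-C\eps)t}$ for all $t$.

As $K$ is convex, $m+o$ bounds the Lipschitz constant of $u$ for the distance $|x-\tilde x|+\mathbf 1_{i\neq j}$. The result follows by Kantorovich duality.
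\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Assume (a). Taking Dirac initial laws and letting $\eps\to0$, we get $|\varphi_t(x)-\varphi_t(\tilde x)|\leq Ce^{-\alpha t}|x-\tilde x|$ on $K$. Hence the flow has a globally attracting equilibrium $x_*$, and $|D\varphi_t(x_*)|\leq Ce^{-\alpha t}$. This proves (b), with $\alpha_*\geq\alpha$.

Assume (b) and let $0<\alpha<\alpha_*$. The convergence to $x_*$ is uniform on $K$, so $e^{\alpha t_1}|D\varphi_{t_1}|\leq1$ on $K$ for some $t_1>0$. The matrix $\Gamma=\int_0^{t_1}e^{2\alpha t}D\varphi_t^TD\varphi_t\,dt$ satisfies
\[
b\cdot\nabla\Gamma+Db^T\,\Gamma+\Gamma\,Db=e^{2\alpha t_1}D\varphi_{t_1}^TD\varphi_{t_1}-\mathrm{Id}-2\alpha\Gamma\leq-2\alpha\Gamma .
\]
Thus $S=\Gamma^{-1}$ satisfies \eqref{eq:S}, and Theorem~\ref{th:contr} gives (a) with any rate smaller than $\alpha$.
\end{proof}

\section{Hyperbolic averaged flow}\label{sec:hyp}

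The averaged flow has a discrete spectrum on anisotropic Sobolev spaces, an approach we take from Faure and Sj\"ostrand \cite{FS}. These spaces are not preserved by the flows $\varphi^i$. We therefore use the anisotropic weight only up to a frequency $R$, which is a negative power of $\eps$. Below $R$, the individual fields create errors of size $\log R$, and these are absorbed by the dissipation of size $1/\eps$ coming from the jumps. Above $R$, the bracket condition takes over.

Let $\Lambda=(1-\Delta)^{1/2}$. We write $\|\cdot\|_m$ for the norm of $H^m(M)$, $\|\cdot\|=\|\cdot\|_0$, and $\|\cdot\|_{m\to m'}$ for operator norms. The Hermitian product of $L^2$ is $\langle\cdot,\cdot\rangle$, and $\jp z=(1+|z|^2)^{1/2}$. We use the standard calculus for the symbol classes $S^k=S^k_{1,0}$ \cite{Tay}, with a quantization $\Op$ that maps real symbols to symmetric operators. Two facts will be needed:
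\begin{itemize}
\item the sharp G\aa rding inequality, $\langle\Op(\sigma)w,w\rangle\geq-C\|w\|_{-3/8}^2$ for $0\leq\sigma\in S^{1/4}$;
\item if $\theta$ is a symbol on $\R$, then $\theta(\Lambda)$ is pseudodifferential, with principal symbol $\theta(\jp\xi)$.
\end{itemize}
All constants are uniform on bounded sets of symbols.

\subsection{A symmetric form of the generator}

Complete $e_0=\mathbf 1$ into a basis $(e_k(x))$ of $\R^E$ which is orthonormal in $\ell^2(\nu(x))$ and smooth in $x$. This can be done by the Gram--Schmidt process. We identify a function $u$ on $M\times E$ with its coordinates $(u^0,u^1)$ in this basis, where $u^0=\bar u$ and $u^1$ has $|E|-1$ components. From now on the norms are computed in these coordinates; they are equivalent to the original ones. Setting $\cB=b\cdot\nabla$, we have
\begin{equation}\label{eq:block}
L_\eps=T+\frac1\eps\begin{pmatrix}0&0\\0&J(x)\end{pmatrix},\qquad
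T=\begin{pmatrix}\cB&T^{01}\\T^{10}&T^{11}\end{pmatrix}.
\end{equation}
Here $T$ is the transport part of \eqref{eq:gen}. The first order part of its $(k,l)$ entry is $\sum_i\nu_ie_k(i)e_l(i)F^i\cdot\nabla$, which is symmetric in $(k,l)$. Hence $T+T^*$ is bounded on $L^2$. The matrix $J$ represents $Q$ on $\{v:\nu v=0\}$. By irreducibility, on this subspace,
\[
\re\langle Qv,v\rangle_{\ell^2(\nu)}=-\frac12\sum_{i,j}\nu_i\,a(x,i,j)|v_j-v_i|^2\leq-2c\,|v|_{\ell^2(\nu)}^2
\]
for some $c>0$. In particular $\|P_t\|_{0\to0}\leq e^{C_0t}$ with $C_0>0$ independent of $\eps$. This structure is familiar from hyperbolic systems with stiff relaxation \cite{Yong}.

\subsection{The weights}

Let $p(x,\xi)=\xi\cdot b(x)$. Its Hamiltonian flow is $\Phi_t(x,\xi)=(\varphi_t(x),D\varphi_t(x)^{-T}\xi)$, and $H_p$ denotes differentiation along $\Phi_t$. The next lemma builds an escape function from a quadratic form, using ideas of Ma\~n\'e \cite{Ma} and Lewowicz \cite{Lew}.

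\begin{lemma}\label{lem:esc}
There are $\delta,c_0,R_0>0$ and a real function $\sigma$, smooth off the zero section of $T^*M$, such that
\[
|\partial_x^\alpha\partial_\xi^\beta\sigma|\leq C_{\alpha\beta}\jp\xi^{-|\beta|}\log\jp\xi\ \text{ for }|\xi|\geq1,
\qquad H_p\sigma\geq c_0\ \text{ on }\{|p|\leq\delta|\xi|,\ |\xi|\geq R_0\}.
\]
\end{lemma}

\begin{proof}
Let $\rho=(x,\xi)$ with $p(\rho)=0$, and suppose that the orbit of $\rho$ is bounded. The pairing between covectors and vectors is invariant, so $\xi$ annihilates the strong stable and unstable spaces at $x$. It also annihilates $b(x)$. By strong transversality, $\xi=0$.

By compactness, there is $t_0$ such that $\max_{|t|\leq t_0}|\Phi_t\rho|\geq2|\rho|$ on the invariant set $\{p=0\}$. Hence the maximum of $|\Phi_t\rho|$ over $|t|\leq t_1$ is at least $2^{\lfloor t_1/t_0\rfloor}|\rho|$. For $\rho\neq0$ it is attained within distance $t_0$ of $\pm t_1$. For large $t_1$, we thus have $\max(|\Phi_{t_1}\rho|,|\Phi_{-t_1}\rho|)\geq2|\rho|$ on $\{p=0\}$. The quadratic form $\mathsf q(\rho)=\int_0^{t_1}(|\Phi_t\rho|^2-|\Phi_{-t}\rho|^2)\,dt$ then satisfies
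\[
H_p\mathsf q=|\Phi_{t_1}\rho|^2+|\Phi_{-t_1}\rho|^2-2|\rho|^2\geq|\xi|^2\quad\text{on }\mathcal C=\{|p|\leq\delta|\xi|\},
\]
if $\delta$ is small. Let $q=\mathsf q/|\xi|^2$. After decreasing $\delta$, we have $H_pq\geq1/2$ on $\mathcal C\cap\{|q|\leq\delta\}$.

Choose a smooth odd function $\psi$ with $\psi'>0$ on $(-\delta,\delta)$ and $\psi=1$ on $[\delta,\infty)$. Choose a smooth function $\varrho>0$, homogeneous of degree $2$, which equals $|\mathsf q|$ where $|q|\geq\delta/2$. Set $\sigma=\psi(q)\log\varrho$, so that
\[
H_p\sigma=\psi'(q)\,H_pq\,\log\varrho+\psi(q)\,H_p\varrho/\varrho .
\]
Consider a point of $\mathcal C$ with $|\xi|$ large. If $|q|\geq\delta/2$, the first term is nonnegative, and the second one equals $|\psi(q)|H_p\mathsf q/|\mathsf q|$, which is bounded below by a positive constant. If $|q|\leq\delta/2$, the first term is at least a positive multiple of $\log\varrho$, and the second one is bounded.
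\end{proof}

Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $s>0$, $r\geq1$ and $R\in[4r,\infty]$, set
\[
\sigma_R=s\,\sigma\,\big(1-\chi(|\xi|/r)\big)\,\chi(|\xi|/R),\qquad G_R=\Op(\sigma_R),\qquad D_R=e^{G_R}De^{-G_R}
\]
for any operator $D$. Here $G_R$ acts componentwise. For fixed $s$, the symbols $\sigma_R$ have the following properties:
\begin{itemize}
\item they are bounded in $S^{1/4}$, and they tend to $0$ in $S^{1/4}$ as $r\to\infty$, uniformly in $R$;
\item $\sigma_R=O(\log R)$ in $S^0$, and $\sigma_R-\sigma_\infty=O(1/R)$ in $S^{5/4}$.
\end{itemize}
For finite $R$, the operator $e^{tG_R}-\mathrm{Id}$ is smoothing, and $\|e^{\pm G_R}\|_{0\to0}\leq R^C$.

\begin{lemma}\label{lem:conj}
Fix $s$. The group $e^{tG_\infty}$ is well defined on smooth functions and on distributions. There is $\kappa$ such that, for all $m$ and $|t|\leq1$, uniformly in $r$ and $R$,
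\begin{equation}\label{eq:crude}
\|e^{tG_R}\|_{m\to m-\kappa}\leq C,\qquad\|e^{tG_R}-e^{tG_\infty}\|_{m\to m-2\kappa-2}\leq C/R .
\end{equation}
If $D$ is a matrix differential operator of order at most $1$, then
\begin{gather*}
\|D_R-D-[G_R,D]\|_{m\to m+1/2}\leq C,\qquad\|D_R-D\|_{m\to m-1/4}\leq C,\\
\|D_R-D\|_{0\to0}\leq C\log R,\qquad\|D_R-D_\infty\|_{m\to m-2}\leq C/R .
\end{gather*}
If $D$ has order $0$, then $\|D_R\|_{m\to m}\leq C$, and $\|D_R-D\|_{0\to0}\to0$ as $r\to\infty$, uniformly in $R$.
\end{lemma}

\begin{proof}
Choose $\kappa$ with $|\sigma_R|\leq\kappa\log\jp\xi$. Let $R$ be finite and $w=\Lambda^{m-\kappa t}e^{\pm tG_R}u$, with $u$ smooth. Then $\partial_tw=(\pm G_R-\kappa\log\Lambda)w$, up to an operator which is uniformly bounded on $L^2$. The sharp G\aa rding inequality gives $\partial_t\|w\|^2\leq C\|w\|^2$, hence the first bound in \eqref{eq:crude}. The formula
\[
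e^{tG_R}-e^{tG_{R'}}=\int_0^te^{(t-t')G_R}(G_R-G_{R'})e^{t'G_{R'}}\,dt'
\]
shows that $e^{tG_R}$ converges as $R\to\infty$. This defines $e^{tG_\infty}$ and proves the second bound.

Write $\ad D=[G_R,D]$. Taylor's formula gives
\[
D_R=\sum_{j<k}\frac{\ad^jD}{j!}+\frac1{(k-1)!}\int_0^1(1-t)^{k-1}e^{tG_R}(\ad^kD)e^{-tG_R}\,dt .
\]
The symbol of $G_R$ is scalar, so each commutator lowers the order by $3/4$, uniformly in $R$. For large $k$, this gain exceeds the loss in \eqref{eq:crude}. All the assertions then follow from the properties of $\sigma_R$ listed above, since each term with $j\geq1$, and the remainder, contains a factor $G_R$.
\end{proof}

We introduce two more operators,
\[
\Theta_R=\Lambda^{-1}\log(1+\Lambda)\,\chi(\Lambda/4R),\qquad\Pi_R=1-\chi(2\Lambda/R).
\]
The symbol $\theta_R$ of $\Theta_R$ is bounded in $S^{-7/8}$ and is $O(\log R)$ in $S^{-1}$. The symbol $\pi_R$ of $\Pi_R$ is such that $\pi_R^2\log R$ is bounded in $S^{1/4}$.

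\begin{lemma}\label{lem:gard}
Let $\Gamma>0$. If $s$ is large enough, then for every $r$ there is $C$ such that, for all $R$ and all smooth scalar $w$,
\[
\re\langle\cB_Rw,w\rangle\leq-\Gamma\|w\|^2+C\|w\|_{-1/4}^2+C\|\Theta_R\cB w\|^2+C\log R\,\|\Pi_Rw\|^2 .
\]
The last term is omitted when $R=\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conj}, $\re\langle\cB_Rw,w\rangle=\langle\Op(-H_p\sigma_R-\frac12\operatorname{div}b)w,w\rangle+O(\|w\|_{-1/4}^2)$. Take $s$ such that $sc_0\geq\Gamma+\sup|\operatorname{div}b|$. We claim that
\[
-H_p\sigma_R-\tfrac12\operatorname{div}b\leq-\Gamma+C\jp\xi^{-1/2}+C\theta_R^2\,p^2+C\pi_R^2\log R .
\]
For $|\xi|\leq\max(2r,R_0)$, use the term $C\jp\xi^{-1/2}$. For $|\xi|\geq R$, use the last term, as $H_p\sigma_R=O(\log R)$. Between these two regions, use Lemma~\ref{lem:esc} where $|p|\leq\delta|\xi|$. Elsewhere $\theta_R^2p^2$ is at least a positive multiple of $\log^2\jp\xi$, whereas $H_p\sigma_R=O(\log\jp\xi)$.

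Both sides of the claimed inequality are bounded in $S^{1/4}$, uniformly in $R$. We conclude by the sharp G\aa rding inequality.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\gamma>0$ and $m_0\in\mathbb N$. If $s$ is large enough, the following holds for each $m\in\{0,\dots,m_0\}$. The operator $\cB_\infty$, with its maximal domain in $H^{-m}$, has discrete spectrum in $\{\re z>-\gamma\}$. This spectrum is the set of resonances in that half-plane, with the same multiplicities, and
\[
\cR(z)=e^{-G_\infty}(z-\cB_\infty)^{-1}e^{G_\infty}.
\]
Moreover, the operator $Y=\Lambda^{-m}\cB_\infty\Lambda^m$ and its adjoint on $L^2$ satisfy
\begin{equation}\label{eq:Y}
\|w\|\leq C\|(z-Y)w\|+C\jp z\|w\|_{-1/4},\qquad\re z>-\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Up to an operator that gains half a derivative, $Y-\cB_\infty$ equals $\Lambda^{-m}\cB\Lambda^m-\cB$. The $L^2$ norm of the latter does not depend on $s$. Lemma~\ref{lem:gard}, with $\Gamma$ large, therefore gives
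\[
\re\langle Yw,w\rangle\leq-(\gamma+1)\|w\|^2+C\|w\|_{-1/4}^2+C\|\Theta_\infty\cB w\|^2 .
\]
Since $Y-\cB$ loses at most a quarter of a derivative, $\|\Theta_\infty\cB w\|\leq C\|(z-Y)w\|+C\jp z\|w\|_{-1/4}$. This proves \eqref{eq:Y} for smooth $w$. The same argument applies to $Y^*$, because $Y^*+\cB$ also loses at most a quarter of a derivative. The commutators $[Y,\chi(\Lambda/\lambda)]$ are uniformly bounded on $L^2$ and tend strongly to $0$ as $\lambda\to\infty$. Hence \eqref{eq:Y} extends to the maximal domains.

It follows that $z-\cB_\infty$ is Fredholm on $H^{-m}$ for $\re z>-\gamma$. Let $z$ be real and large. Then $z-\cB$ is invertible on $H^{\kappa}$ and on $H^{-m-\kappa}$, since composition with $\varphi_t$ grows at most exponentially on these spaces. By \eqref{eq:crude}, $z-\cB_\infty$ is injective on $H^{-m}$, and its range contains $C^\infty$. It is thus invertible, and the formula for $\cR(z)$ holds. The analytic Fredholm theorem and the density of $C^\infty$ complete the proof.
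\end{proof}

\subsection{High frequencies}

This is the only place where Assumption~\ref{as:bracket} is used. A sharper decomposition is proved in \cite{LM} for divergence-free fields. The crude version that we need has a short proof.

\begin{lemma}\label{lem:smooth}
There is $N_0$ such that, for small $h>0$, there is an operator $S_h$ with
\[
\|S_hu\|_1\leq h^{-N_0}\|u\|,\qquad\|u-S_hu\|\leq C\,\omega_h(u),\qquad
\omega_h(u):=\max_i\sup_{|t|\leq h}\|u\circ\varphi^i_t-u\| .
\]
\end{lemma}

\begin{proof}
By compactness, there is $k_0$ such that the fields $[F^{i_1},[\dots,[F^{i_k},F^j]]]$ with $0\leq k\leq k_0$ span every tangent space. Such a bracket is the mixed derivative $\partial_{t_1}\cdots\partial_{t_k}$, at $0$, of the field $(\varphi^{i_1}_{t_1})^*\cdots(\varphi^{i_k}_{t_k})^*F^j$. Let $Y_1,\dots,Y_m$ be all the fields of this form with $k\leq k_0$ and every $t_l\in\{0,h\}$. They are bounded in $C^\infty$, uniformly in $h$. Replacing the mixed derivatives by finite differences, we obtain, for small $h$,
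\begin{equation}\label{eq:span}
\sum_l|\xi\cdot Y_l|^2\geq c'h^{2k_0}|\xi|^2 .
\end{equation}

For $t\in\R^m$ with $|t|\leq h^{k_0+1}$, let $\Psi_t=e^{t_1Y_1}\circ\dots\circ e^{t_mY_m}$. The flow of each $Y_l$ is conjugate to some $\varphi^j$. Hence $\Psi_t$ is a product of a bounded number of maps $\varphi^i_{t'}$ with $|t'|\leq h$, and $\|u\circ\Psi_t-u\|\leq C\omega_h(u)$. Take a smooth probability density $\phi$ on the unit ball, rescale it to a density $\phi_h$ on the ball of radius $h^{k_0+1}$, and set
\[
S_hu=\int\phi_h(t)\,u\circ\Psi_t\,dt .
\]
The second estimate follows.

For the first one, note that $\partial_{t_l}(u\circ\Psi_t)=Y_l^t\cdot\nabla(u\circ\Psi_t)$, where $Y_l^t=(D\Psi_t)^{-1}\partial_{t_l}\Psi_t=Y_l+O(h^{k_0+1})$. The fields $Y^t_l$ still satisfy \eqref{eq:span}, with a smaller constant. Any fixed smooth vector field $Y$ can thus be written as $\sum_lc_l(t,x)Y_l^t$, with $c_l$ and $\partial_tc_l$ bounded by a power of $1/h$. An integration by parts gives
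\[
Y\cdot\nabla S_hu=-\sum_l\int\partial_{t_l}(\phi_hc_l)\,u\circ\Psi_t\,dt ,
\]
and the first estimate follows.
\end{proof}

\subsection{The main estimate}

Fix $\gamma>0$ and an integer $n\geq1$. We choose the parameters in the following order.
\begin{itemize}
\item Choose $s$ such that Lemma~\ref{lem:gard} holds with $\Gamma=\gamma+1$ and Lemma~\ref{lem:limit} holds with $m_0=2n+2$.
\item Choose $r$ such that $\re\langle J_Rv,v\rangle\leq-c\|v\|^2$ for all $R$. This is possible by Lemma~\ref{lem:conj}.
\item Set $R=\eps^{-N_0-n}$ and $\ell=\log R$. Note that $\eps\ell^2\to0$.
\end{itemize}
The operator $\tilde L=e^{G_R}L_\eps e^{-G_R}$ is conjugate to $L_\eps$ on $L^2$. The equation $(z-\tilde L)w=f$ is equivalent to the system
\begin{align}
(z-\cB_R)w^0&=f^0+T_R^{01}w^1,\label{eq:row0}\\
w^1&=\eps\,(J^{-1})_R\big(zw^1-f^1-T_R^{10}w^0-T_R^{11}w^1\big).\label{eq:row1}
\end{align}

\begin{proposition}\label{prop:est}
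For small $\eps$, for $\re z>-\gamma$ with $|z|<\eps^{-1/2}$, and for $w$ in the domain of $\tilde L$, the function $f=(z-\tilde L)w$ satisfies
\begin{gather}
\|w\|\leq C\|f\|+C\jp z\|w^0\|_{-1/4},\label{eq:A}\\
\|w^1\|_{-1}+\|(z-\cB_\infty)w^0-f^0\|_{-2}\leq C\eps\big(\jp z\|w\|+\|f\|\big).\label{eq:B}
\end{gather}
\end{proposition}

\begin{proof}
We may assume that $w$ is smooth. Estimate \eqref{eq:B} follows from \eqref{eq:row1}, \eqref{eq:row0} and Lemma~\ref{lem:conj}, since $1/R\leq\eps$.

We turn to \eqref{eq:A}. The operator $T+T^*$ is bounded, and $\|T_R-T\|_{0\to0}\leq C\ell$. Therefore
\[
\re\langle\tilde Lw,w\rangle\leq\re\langle\cB_Rw^0,w^0\rangle+C\ell\|w^1\|\|w\|-\frac c\eps\|w^1\|^2 .
\]
Take the scalar product of the equation with $w$, and use Lemma~\ref{lem:gard} and Young's inequality. For small $\eps$, we get
\begin{equation}\label{eq:energy}
\|w^0\|^2+\frac1\eps\|w^1\|^2\leq C\Big(\|f\|^2+\|w^0\|_{-1/4}^2+\|\Theta_R\cB w^0\|^2+\ell\,\|\Pi_Rw^0\|^2\Big).
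\end{equation}

Let us bound the last two terms. By \eqref{eq:row0}, $\cB w^0=zw^0-f^0-(\cB_R-\cB)w^0-T_R^{01}w^1$. Lemma~\ref{lem:conj} and the bounds on $\theta_R$ give
\[
\|\Theta_R\cB w^0\|\leq C\|f\|+C\jp z\|w^0\|_{-1/4}+C\ell\|w^1\| .
\]
Next, let $(w_i)_{i\in E}$ be the components of $w$ in the original basis of $\R^E$. We have $\|w_i-w^0\|\leq C\|w^1\|$, and the equation gives
\[
\|F^i\cdot\nabla w_i\|\leq C\|Tw\|\leq C\big(\|f\|+(|z|+\ell)\|w\|+\eps^{-1}\|w^1\|\big).
\]
Integrating along $\varphi^i$ during a time at most $\eps$, we obtain
\[
\omega_\eps(w^0)\leq C\|w^1\|+C\eps\max_i\|F^i\cdot\nabla w_i\|\leq C\big(\|w^1\|+\eps\|f\|+\sqrt\eps\,\|w\|\big).
\]
Lemma~\ref{lem:smooth} and the choice of $R$ then give
\[
\|\Pi_Rw^0\|\leq\|w^0-S_\eps w^0\|+\frac CR\|S_\eps w^0\|_1\leq C\big(\|w^1\|+\eps\|f\|+\sqrt\eps\,\|w\|\big).
\]
Insert these two bounds in \eqref{eq:energy}. The terms $\ell^2\|w^1\|^2$ and $\eps\ell\|w\|^2$ are absorbed by the left-hand side, and \eqref{eq:A} follows.
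\end{proof}

\subsection{Convergence of the spectrum}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\gamma$ such that $\bar U$ and $\mathcal Z$ lie in $\{\re z>-\gamma\}$.

\emph{Resolvent bounds.} By \eqref{eq:A}, $z-\tilde L$ has closed range and finite-dimensional kernel on the connected set $\{\re z>-\gamma,\ |z|<\eps^{-1/2}\}$. It is invertible for real $z>C_0$. Hence it is Fredholm of index $0$ on this set, and the spectrum there is discrete.

If $z$ is not a resonance, set $\beta(z)=1+\|(z-\cB_\infty)^{-1}\|_{-2\to-2}$. Interpolation in \eqref{eq:A} gives $\|w\|\leq C\|f\|+C\jp z^8\|w^0\|_{-2}$. From \eqref{eq:B} we get
\[
\|w^0-(z-\cB_\infty)^{-1}f^0\|_{-2}\leq C\eps\beta(z)\big(\jp z\|w\|+\|f\|\big).
\]
Suppose that $\eps\beta(z)\jp z^9$ is small enough. Then these two inequalities show that $z-\tilde L$ is invertible, with
\begin{equation}\label{eq:res}
\|(z-\tilde L)^{-1}\|_{0\to0}\leq C\beta(z)\jp z^8 .
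\end{equation}
Together with \eqref{eq:crude}, they also show that, for some $k$ and all smooth $f,g$,
\begin{equation}\label{eq:quant}
\Big|((z-L_\eps)^{-1}f,g)-\Big(\cR(z)\bar f,\sum_ig_i\Big)\Big|\leq C\eps\beta(z)^2\jp z^9\|f\|_{C^k}\|g\|_{C^k}.
\end{equation}
As $\|e^{\pm G_R}\|_{0\to0}\leq R^C$, this proves the bound in (ii) and identifies the leading term.

\emph{Expansion.} Let $f$ be smooth, $z\in\mathcal Z$ and $w=(z-\tilde L)^{-1}e^{G_R}f$. Then $w$ is bounded in $L^2$, and it solves \eqref{eq:row0}--\eqref{eq:row1} with data $e^{G_R}f$. Since $1/R\leq\eps^n$, Lemma~\ref{lem:conj} allows us to replace $R$ by $\infty$ in these equations, up to errors $O(\eps^n)$ in $H^{-2}$. Substitute the second equation in the first one, and invert $z-\cB_\infty$. This yields
\[
w=v+\eps v'+\eps\mathcal Aw+O(\eps^n)\quad\text{in }H^{-3}.
\]
Here $v,v'\in L^2$ and the operator $\mathcal A$ do not depend on $\eps$, and $\mathcal A$ maps $H^{-m}$ into $H^{-m-2}$ for $m\leq2n$. Iterating $n$ times expands $w$ in $H^{-2n-1}$, up to $O(\eps^n)$. On smooth test functions, $e^{-G_R}=e^{-G_\infty}+O(\eps^n)$ in every $C^k$. Since $n$ is arbitrary, (ii) follows.

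\emph{Multiplicities.} By \eqref{eq:res}, $\partial U$ lies in the resolvent set for small $\eps$. Let $k_\eps$ and $k_0$ be the total multiplicities in $U$ of the eigenvalues and of the resonances. Integrating \eqref{eq:quant} over $\partial U$ shows that the matrix coefficients of the spectral projector converge to those of an operator of rank $k_0$. Hence $\liminf k_\eps\geq k_0$.

Conversely, suppose that $k_\eps\geq k$ along a sequence $\eps\to0$. In the range of the spectral projector of $\tilde L$, choose a $k$-dimensional invariant subspace and an isometry $W_\eps$ from $\mathbb C^k$ onto it. Then $\tilde LW_\eps=W_\eps B_\eps$, where the matrix $B_\eps$ has its spectrum in $U$. On this subspace, $\tilde L$ equals $\frac1{2\pi\mathrm i}\oint_{\partial U}z(z-\tilde L)^{-1}dz$, so $B_\eps$ is bounded by \eqref{eq:res}. Along a subsequence, $B_\eps\to B$, and the first component $W_\eps^0$ converges weakly to a map $W:\mathbb C^k\to L^2(M)$. By \eqref{eq:B}, $\cB_\infty W=WB$.

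The kernel of $W$ is invariant under $B$. If it were not trivial, it would contain a unit vector $y$ with $By=zy$ for some $z\in\bar U$. The function $w=W_\eps y$ would then satisfy $\|w\|=1$, $(z-\tilde L)w\to0$ and, by compactness of the embedding $L^2\subset H^{-1/4}$, $\|w^0\|_{-1/4}\to0$. This contradicts \eqref{eq:A}. So the range of $W$ is a $k$-dimensional invariant subspace of $\cB_\infty$, with spectrum in $\bar U$. By Lemma~\ref{lem:limit}, $k\leq k_0$.
\end{proof}

\subsection{Long time behavior}

\begin{proof}[Proof of Theorem~\ref{th:srb}]
Let $\mu^{(j)}$ be the SRB measures and $O_j$ the basins of the attractors. As $z\downarrow0$, we have $z(\cR(z)f,g)\to\sum_j\mu^{(j)}(f)\int_{O_j}g$. The multiplicity of the resonance $0$ is thus the number of attractors, and Theorem~\ref{th:main} gives the first assertion. We now assume that there is one attractor.

(i) Since $L_\eps1=0$, the point $0$ is the only eigenvalue of $L_\eps$ in a fixed small disc, and it is simple. Its spectral projector is $f\mapsto\eta_\infty(f)1$, where $\eta_\infty$ has an $L^2$ density. This projector is the limit, as $z\downarrow0$, of the Markov operators $z(z-L_\eps)^{-1}$. Hence $\eta_\infty$ is an invariant probability measure. If $\eta$ is invariant and absolutely continuous, and if $f$ is bounded, then $\eta(f)=\eta(z(z-L_\eps)^{-1}f)\to\eta_\infty(f)$. This proves uniqueness. The expansion is obtained by integrating that of Theorem~\ref{th:main}(ii) around $0$.

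(ii) By approximation, we may assume that $\eta_0$ has a smooth density and test against a smooth function $f$ on $M$. Set
\[
d(t)=\mu_t(f)-\mu_0(f\circ\varphi_t)-\big(\eta_\infty(f)-\srb(f)\big)\quad\text{for }t\geq0,
\]
and $d(t)=0$ for $t<0$. This function is bounded. As $f$ does not depend on $i$, it is Lipschitz on $[0,\infty)$ uniformly in $\eps$. By (i), $d(0)=O(\eps)$.

Mixing implies that $(z-z_0)\cR(z)\to0$ weakly when $z$ tends horizontally to $z_0\in\mathrm i\R\setminus\{0\}$. So $0$ is the only resonance in $\{\re z\geq0\}$. Fix $\Omega\geq1$. For small $\eps$, the Laplace transform $\tilde d$ of $d$ extends holomorphically to a neighborhood of $\mathrm i[-\Omega,\Omega]$, because the poles at $0$ have been subtracted. It is $O(\eps)$ on this segment, by \eqref{eq:quant} and by the maximum principle near $0$.

We conclude by a classical Tauberian argument. Let $\phi$ be a Schwartz function with $\int\phi=1$ and with Fourier transform $\hat\phi$ supported in $[-1,1]$. Let $\phi_\Omega(t)=\Omega\phi(\Omega t)$. Then
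\[
\phi_\Omega*d(t)=\frac1{2\pi}\int\hat\phi(\omega/\Omega)\,\tilde d(\mathrm i\omega)\,e^{\mathrm i\omega t}\,d\omega,
\]
as one sees by applying Fourier inversion to $e^{-\delta t}d(t)$ and letting $\delta\downarrow0$. Also $|d-\phi_\Omega*d|\leq C/\Omega+C\eps$. Therefore
\begin{equation}\label{eq:taub}
\sup_t|d(t)|\leq C\Omega\sup_{|\omega|\leq\Omega}|\tilde d(\mathrm i\omega)|+\frac C\Omega+C\eps .
\end{equation}
Letting $\eps\to0$ and then $\Omega\to\infty$ proves \eqref{eq:unif}.

(iii) By \eqref{eq:summ}, $0$ is again the only resonance in $\{\re z\geq0\}$. Let $z=\mathrm i\omega$ with $|\omega|\geq1$, and let $\mathcal G=(z-Y)^{-1}$, with $Y$ as in Lemma~\ref{lem:limit} for $m=2$. By \eqref{eq:summ} and \eqref{eq:crude}, $\|\mathcal G\|_{m_1\to-m_1}\leq C$ for some $m_1$. Interpolating in \eqref{eq:Y}, first for $Y$ and then for $Y^*$, we get
\begin{align*}
\|\mathcal G\|_{0\to0}&\leq C+C\jp z^{4m_1}\|\mathcal G\|_{0\to-m_1},\\
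\|\mathcal G\|_{0\to-m_1}=\|\mathcal G^*\|_{m_1\to0}&\leq C+C\jp z^{4m_1}\|\mathcal G^*\|_{m_1\to-m_1}.
\end{align*}
Hence $\beta(\mathrm i\omega)$ grows at most polynomially. We may then use \eqref{eq:quant} and \eqref{eq:taub} with $\Omega$ equal to a small power of $1/\eps$. This gives $\sup|d|\leq C\eps^{\vartheta'}\|f\|_{C^{k'}}$ for some $\vartheta'>0$ and $k'$. Mollifying Lipschitz functions yields the bound on $W_1$, with a smaller exponent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:per}]
Multiplication by $e^{2\pi\mathrm i\tau}$ is unitary. It conjugates $L_\eps$ to $L_\eps+2\pi\mathrm i$, and $\cB$ to $\cB+2\pi\mathrm i$. So the spectrum, the resonances and the norm of the resolvent are $2\pi\mathrm i$-periodic.

Let $\mu^\tau$ be the SRB measure of $\varphi_1$ on the fiber above $\tau$. By mixing, as $t\to\infty$,
\[
(f\circ\varphi_t,g)=\int\mu^{\tau+t}(f)\,g(y,\tau)\,dy\,d\tau+o(1).
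\]
The integral is $1$-periodic in $t$, and its Fourier coefficients are bilinear forms of rank one in $(f,g)$. The resonances in $\{\re z\geq0\}$ are therefore the points of $2\pi\mathrm i\mathbb Z$, and they are simple. Periodicity and discreteness give $\gamma_*>0$.

Let $V\subset L^2(M\times E)$ be the space of functions of $\tau$ alone. It is invariant under $P_t$. By duality, $\Delta_\eps(t)$ is the norm of the semigroup induced by $P_t$ on the Hilbert space $L^2/V$.

Let $\gamma<\gamma_*$. By Theorem~\ref{th:main} and periodicity, for small $\eps$ the spectrum of $L_\eps$ in $\{\re z\geq-\gamma\}$ consists of the points of $2\pi\mathrm i\mathbb Z$. They are simple eigenvalues, with eigenfunctions in $V$. The resolvent induced on $L^2/V$ is thus holomorphic in this half-plane. It is bounded there by $\eps^{-N}$ for some $N$. This follows from Theorem~\ref{th:main}(ii) on a period rectangle with a small disc around $0$ removed, from the maximum principle in that disc, and from the bound $\|P_t\|_{0\to0}\leq e^{C_0t}$ when $\re z\geq C_0+1$.

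We now apply the quantitative Gearhart--Pr\"uss theorem \cite{HS}. It states that a semigroup on a Hilbert space which is bounded by $M_0e^{C_0t}$, and whose resolvent is bounded by $M_1$ on $\{\re z\geq-\gamma\}$, is bounded by $M_0(1+2M_0(C_0+\gamma)M_1)e^{-\gamma t}$. This proves the estimate on $\Delta_\eps$.

Finally, if $\gamma_*<\infty$, there is a resonance with real part $-\gamma_*$. By Theorem~\ref{th:main}(i), it is a limit of eigenvalues $z_\eps$ of $L_\eps$. The corresponding eigenfunctions are not in $V$, because $P_t$ acts isometrically on $V$. Hence $\Delta_\eps(t)\geq e^{t\re z_\eps}$, and the exact rate converges to $\gamma_*$.
\end{proof}

\section{Examples}\label{sec:ex}

\emph{Stabilization by the jump rates.} Take $K=[-1,1]$, $E=\{+,-\}$, $k\geq1$ and
\[
F^\pm(x)=\pm2+x-3x^3,\qquad a(x,\mp,\pm)=1\mp\tanh(kx).
\]
Assumption~\ref{as:K} holds, and $b(x)=x-3x^3-2\tanh(kx)$. The origin attracts all of $K$ under the averaged flow, and $b'(0)=1-2k$. For small $\eps$ the process spends most of its time near the origin, where both fields expand at rate $1$. Two nearby trajectories which switch at the same times therefore move apart. Nevertheless, by Corollary~\ref{cor:iff}, the process contracts in $\cW_1$ at any rate smaller than $2k-1$ once $\eps$ is small.

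\medskip
\emph{Chaos created by the jump rates.} Every smooth field $b$ on $M$ is the averaged field of a system that satisfies Assumption~\ref{as:bracket}. Choose fields $Y_1,\dots,Y_m$ which span every tangent space, and write $b=\sum_kc_kY_k$ with smooth coefficients. For a large speed $v$, set
\[
E=\{\pm1,\dots,\pm m\},\qquad F^{\pm k}=\pm vY_k,\qquad a(x,i,\pm k)=\frac1{2m}\pm\frac{c_k(x)}{2v}.
\]
Then $\nu_{\pm k}(x)=a(x,i,\pm k)$, and the averaged field is $b$. The same construction, with a clock added to every field, covers the setting of Theorem~\ref{th:per}.

On a torus one can take constant fields $Y_k$. The process is then a run-and-tumble particle: each flow $\varphi^i$ is an isometry, and all the hyperbolicity comes from the jump rates. If instead $b$ generates the geodesic flow of a compact negatively curved manifold, all parts of Theorem~\ref{th:srb} apply. The first marginal of $\eta_\infty$ converges to the Liouville measure, and the averaging error in $W_1$ is $O(\eps^\vartheta)$ uniformly in time, for smooth initial densities.

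\end{document}
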